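\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\jbst}{$JB^*$-triple}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spn}{\operatorname{sp}}
\title{State spaces of \jbst s without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the geometric characterization, due to Neal
and Russo, of the dual ball of a \jbst. The triple product is built
directly from geometric Peirce projections and transition
probabilities. The classification of atomic facially symmetric spaces
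is not used, and the hypothesis of $L$-embeddedness turns out to be
superfluous. The atomic decomposition is recovered by the same methods.
\end{abstract}

\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

Alfsen and Shultz \cite{AS} described the state spaces of Jordan
operator algebras by axioms on their faces and pure states. A \jbst\
has no global order, and the part of the state space is played by the
whole dual ball. Friedman and Russo introduced facially symmetric
spaces as a setting for the corresponding problem \cite{FR86,FR89}.
They characterized spin factors in \cite{FR92} and classified the atomic
spaces in \cite{FR93}. The characterization of arbitrary \jbst s was
then obtained by Neal and Russo \cite[Theorem 3.14]{NR}. It is the
equivalence of (a) and (b) in our main result.

\medskip
\noindent{\bf Theorem~\ref{main}.} {\it For a complex Banach space $X$
the following are equivalent.
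\begin{description}
\item[(a)] $X$ is isometric to a \jbst.
\item[(b)] $X^*$ is an $L$-embedded, locally base normed, strongly
spectral, neutral strongly facially symmetric space with the pure state
properties FE, STP, ERP and with JP.
\item[(c)] $X^*$ is a locally base normed, strongly spectral, neutral
strongly facially symmetric space with PE, STP, ERP and JP.
\end{description}}

The proof in \cite{NR}, which is the only one we know of, first splits
off the atomic part of $X^*$. It then goes through the arguments of
\cite{FR92} and \cite{FR93}, nearly ninety pages in all, under new
hypotheses. In this way the six types of Cartan factor are constructed
one at a time, and they supply the triple product. Later work on facially
symmetric spaces, such as \cite{KS}, has dealt with other questions,
notably the real case.

Our proof needs no atomic decomposition and no list of factors. For an
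extreme point $f$ of the dual ball let $D(f)=P_2(f)+\frac12P_1(f)$. The
argument rests on two identities between extreme points,
\[
P_0(g)D(f)g=0,\qquad \ip{D(f)g}{g}=\ip{D(g)f}{f},
\]
where the bracket extends the transition probability. They hold because
two extreme points either lie in a common spin factor or satisfy
$P_0(f)g=P_0(g)f=0$. They imply that the cube $x\mapsto x^3$ given by the
spectral axiom is a polynomial map, and a polynomial cube forces the
axioms of a \jbst. From the theory of facially symmetric spaces we quote
only the general facts (F1)--(F4) of subsection~\ref{sub:fss}.

Several ideas are borrowed. The plan of obtaining a product from
compressions and the symmetry of transition probabilities is that of
\cite{AS}, as is the Hilbert ball argument that opens the proof of
Proposition~\ref{spin}. That proposition is a version of the spin factor
theorem of \cite{FR92}. Lemmas~\ref{jordan} and~\ref{riemann} and the
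implication (a)$\Rightarrow$(b) are essentially in \cite{NR}. The forms
$q_g$ of subsection~\ref{sub:cube} are geometric versions of those of
Barton and Friedman \cite{BF}, and the vector fields in
Proposition~\ref{criterion} are the usual ones of bounded symmetric
domain theory \cite{Kaup}. All of these steps are proved below, except
that (a)$\Rightarrow$(b) draws on the standard theory of \jbst s.

Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:span}
studies the linear span of the extreme points and contains the two
identities. Section~\ref{sec:char} begins with a criterion valid in any
Banach space and goes on to prove Theorem~\ref{main}. Its last
subsection, which is not needed for that theorem, gives a short proof of
the atomic decomposition \cite[Theorem 2.16]{NR}. The results of
\cite{NR} on one-sided ideals are not discussed.

\section{Preliminaries}\label{sec:prel}

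\subsection{Facially symmetric spaces}\label{sub:fss}

Let $Z$ be a complex Banach space with closed unit ball $Z_1$ and dual
$U$. We write $\varphi(x)$ for the pairing of $\varphi\in Z$ with
$x\in U$. Call $\varphi,\psi\in Z$ {\em orthogonal}, $\varphi\perp\psi$,
if $\|\varphi\pm\psi\|=\|\varphi\|+\|\psi\|$. The {\em norm exposed
faces} are the non-empty sets $F_x=\{\varphi\in Z_1:\varphi(x)=1\}$ with
$\|x\|=1$.

The space $Z$ is {\em strongly facially symmetric} (SFS) if each norm
exposed face $F$ admits a linear isometric involution $S_F$ of $Z$, with
fixed space $\overline{\spn}F\oplus F^\perp$, such that $S_F^*x=x$
whenever $\|x\|=1$ and $F\subset F_x$. The {\em Peirce projections}
$P_2(F),P_1(F),P_0(F)$ belong to the decomposition of $Z$ into
$\overline{\spn}F$, the $-1$ eigenspace of $S_F$, and $F^\perp$. A
contractive projection $P$ is {\em neutral} if $\|P\varphi\|=\|\varphi\|$
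implies $P\varphi=\varphi$, and $Z$ is {\em neutral} if every $P_2(F)$ is.

A {\em (geometric) tripotent} is a norm one $w\in U$ such that $F_w$ is
non-empty and $w$ vanishes on $F_w^\perp$. We write $S_w$ and $P_k(w)$
for the operators attached to $F_w$, and $Z_k(w)$ and $U_k(w)$ for the
ranges of $P_k(w)$ and $P_k(w)^*$. Thus $w\in U_2(w)$. We also count $0$
as a tripotent, with $F_0=\emptyset$ and $P_0(0)=I$. Put $u\le w$ if
$F_u\subset F_w$, and $u\perp w$ if $u\in U_0(w)$.

The following hold in every neutral SFS space.
\begin{description}
\item[(F1)] The map $w\mapsto F_w$ is a bijection from the non-zero
tripotents onto the norm exposed faces. The symmetry $S_w$ is unique,
the $P_k(w)$ are contractive, $P_0(w)$ is neutral, and
$Z_2(w)\perp Z_0(w)$ \cite[\S\S1, 2]{FR89}.
\item[(F2)] $u\perp w$ if and only if $F_u\perp F_w$. In that case $u+w$
is a tripotent and $P_0(u+w)=P_0(u)P_0(w)$. Also, $u\le w$ if and only if
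$w-u$ is a tripotent orthogonal to $u$
\cite[Lemma 2.5]{FR86}, \cite[Lemmas 1.8, 4.2]{FR89}.
\item[(F3)] If $u\in U_k(w)$ for some $k$, the Peirce projections of $u$
commute with those of $w$ \cite[Theorem 3.3]{FR89}.
\item[(F4)] Each $\varphi\ne0$ has a {\em support} tripotent
$v(\varphi)$, whose face is the smallest norm exposed face containing
$\varphi/\|\varphi\|$. Moreover $\varphi\perp\psi$ if and only if
$v(\varphi)\perp v(\psi)$
\cite[Theorem 4.3]{FR89}, \cite[Corollary 1.3, Lemma 2.1]{FR86}.
\end{description}

We put $v(0)=0$ and note some immediate consequences. Surjective linear
isometries respect all these notions, and
$\{\varphi\}^\perp=Z_0(v(\varphi))$. If $u\perp w$ then
$P_2(u)=P_2(u)P_0(w)$. If $p,q\le w$ are orthogonal then $q\le w-p$, so
$p+q\le w$. Hence $v(\sigma+\tau)=v(\sigma)+v(\tau)$ for
$\sigma\perp\tau$. Since
$\|P_2(w)\varphi\|+\|P_0(w)\varphi\|\le\|\varphi\|$, induction gives, for
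mutually orthogonal tripotents $w_i$,
\begin{equation}\label{ell1}
\sum\|P_2(w_i)\varphi\|\le\|\varphi\|,\qquad
\Big\|\sum c_iw_i\Big\|\le\max|c_i|.
\end{equation}

An extreme point of $Z_1$ will be called an {\em atom}, and a scalar
multiple of an atom will be called {\em pure}. A sum of two non-zero
orthogonal elements is never pure. Let
\[
C_w=\{\varphi\in Z:\varphi(w)=\|\varphi\|\},\qquad V_w=C_w-C_w,
\]
so that $C_w$ is the closed cone generated by $F_w$.

\begin{definition}
The following axioms are considered for a neutral SFS space.
\begin{description}
\item[FE] Every proper norm closed face of $Z_1$ is norm exposed.
\item[PE] Every atom is norm exposed (a special case of FE).
\item[STP] $f(v(g))=\overline{g(v(f))}$ for all atoms $f,g$.
\item[ERP] Every $P_2(w)$ maps atoms to pure elements.
\item[JP] $S_{u+w}=S_uS_w$ whenever $u\perp w$.
\item[JD] For each $w$, every element of $V_w$ has the form
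$\sigma-\tau$ with $\sigma,\tau\in C_w$ and $\sigma\perp\tau$.
\end{description}
FE, STP and ERP are the {\em pure state properties}. They are defined for
neutral spaces, so neutrality is part of the hypothesis in \cite{NR}.
A space with JD is {\em locally base normed}. Finally, $Z$ is
{\em $L$-embedded} if $Z^{**}=Z\oplus^{\ell^1}Y$ for some subspace $Y$.
\end{definition}

For $u\perp w$, JP gives the first of the joint Peirce rules
\begin{equation}\label{joint}
\begin{aligned}
P_1(u+w)&=P_1(u)P_0(w)+P_0(u)P_1(w),\\
P_2(u+w)&=P_2(u)+P_2(w)+P_1(u)P_1(w),
\end{aligned}
\end{equation}
and the second follows from it and (F2) by subtraction. Consequently
the operators $D(w):=P_2(w)+\frac12P_1(w)$ satisfy
\begin{equation}\label{add}
D(u+w)=D(u)+D(w)\qquad(u\perp w).
\end{equation}

\subsection{\jbst s}

A {\em triple product} on a complex Banach space $X$ is a continuous map
$\{\cdot,\cdot,\cdot\}:X^3\to X$ which is bilinear and symmetric in the
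outer variables and conjugate linear in the middle one. Write
$L(a,b)x=\{a,b,x\}$. Then $X$ is a {\em \jbst} if
\begin{equation}\label{jordanid}
L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\},
\end{equation}
each $L(a,a)$ has non-negative spectrum and generates a group of
isometries $e^{itL(a,a)}$, and $\|\{a,a,a\}\|=\|a\|^3$. Given the other
axioms, the last is equivalent to $\|L(a,a)\|=\|a\|^2$ \cite[\S5]{Kaup}.

We shall use one fact about numerical ranges \cite{BD}. If $L$ is a
bounded operator on $X$ and $f(Lx)\ge0$ whenever $\|f\|=\|x\|=f(x)=1$,
then $L$ has non-negative spectrum and the $e^{itL}$, $t\in\RR$, are
isometries.

\section{The linear span of the extreme points}\label{sec:span}

Throughout this section $Z$ is a neutral SFS space with PE, STP, ERP, JP
and JD, and $M$ is the linear span of its atoms. For an atom $f$ we
abbreviate $P_k(v(f))$ to $P_k(f)$, and similarly for $S_f$, $D(f)$ and
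$Z_k(f)$. By PE, $F_{v(f)}=\{f\}$, so $P_2(f)\varphi=\varphi(v(f))f$.

For $\varphi\in M$ and $\psi=\sum c_jg_j$, with atoms $g_j$, put
\[
\ip{\varphi}{\psi}=\sum\overline{c_j}\,\varphi(v(g_j)).
\]
By STP this is a well defined hermitian form on $M$. It is invariant
under surjective isometries of $Z$. Hence $S_f$, $P_2(f)$ and $D(f)$ are
self-adjoint for it. We call $\varphi,\psi$ {\em perpendicular} if
$\ip\varphi\psi=0$. Orthogonal atoms are perpendicular, and
$\ip\varphi\varphi=\|\varphi\|^2$ for pure $\varphi$.

Like $P_2(w)$ and $S_w$, the projection $P_0(w)$ preserves purity.
Indeed, the support $p$ of $P_0(w)f$ is orthogonal to $w$, so
$P_0(w)f=P_2(p)P_0(w)f=P_2(p)f$. In particular all Peirce projections
leave $M$ invariant.

\subsection{Real and imaginary parts}

\begin{lemma}\label{jordan}
Let $w$ be a tripotent.
\begin{description}
\item[(a)] If $p\le w$, then $P_2(p)C_w\subset C_p$ and
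$P_0(p)C_w\subset C_{w-p}$. Thus $p\ge0$ on $C_w$, and each $P_k(p)$
preserves $V_w$. If $0\ne p\le v(\varphi)$, then $\varphi(p)>0$.
\item[(b)] $Z_2(w)=V_w\oplus iV_w$, and $\|\varphi\|\le\|\varphi+i\psi\|$
for $\varphi,\psi\in V_w$.
\end{description}
\end{lemma}

\begin{proof}
(a) For $\varphi\in C_w$, equality must hold throughout in
\[
\|\varphi\|=(P_2(p)\varphi)(p)+(P_0(p)\varphi)(w-p)
\le\|P_2(p)\varphi\|+\|P_0(p)\varphi\|\le\|\varphi\|.
\]
This gives the inclusions. If $w=v(\varphi)$ and $\varphi(p)=0$, then
$\varphi\in C_{w-p}$, so $w\le w-p$ and $p=0$.

(b) Write $\varphi=\sigma-\tau$ as in JD. The functional
$v(\sigma)-v(\tau)$ has norm at most one, is real on $V_w$ by (a), and
takes the value $\|\varphi\|$ at $\varphi$. This gives the inequality.
Applying JD to each term of an absolutely convergent series shows that
$V_w$ is complete. So $V_w\oplus iV_w=\spn F_w$ is closed.
\end{proof}

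\subsection{Faces of rank two}

For orthogonal atoms $f,f'$, (\ref{joint}) gives
\[
K(f,f'):=Z_2(v(f)+v(f'))=\CC f\oplus\CC f'\oplus\big(Z_1(f)\cap Z_1(f')\big).
\]
Fix such a space $K$. A {\em frame} of $K$ is a pair $(g,g')$ of
orthogonal atoms with $K(g,g')=K$. It remains a frame if its members are
multiplied by scalars of modulus one. For a frame $(g,g')$ and
$\varphi\in K$ we have $P_0(g)\varphi=\varphi(v(g'))g'$.

\begin{proposition}\label{spin}
$K$ is contained in $M$, and the form is positive definite on $K$. There
is a conjugate linear involution $J$ of $K$, with
$\ip{J\varphi}{J\psi}=\ip\psi\varphi$, which has the following properties.
\begin{description}
\item[(a)] The symmetric bilinear form $B(\varphi,\psi)=\ip\varphi{J\psi}$
satisfies $B(\varphi,\varphi)=0$ if and only if $\varphi$ is pure.
\item[(b)] $(g,Jg)$ is a frame for every atom $g\in K$.
\item[(c)] If $\sigma,\tau\in Z$ are non-zero and orthogonal and
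$\sigma+\tau\in K$, then $(\sigma/\|\sigma\|,\tau/\|\tau\|)$ is a frame.
\end{description}
\end{proposition}

\begin{proof}
{\em Step 1.} Call the sum $\xi=f+f'$ of a frame a {\em unit}, and put
\[
e=v(\xi)=v(f)+v(f'),\qquad V(\xi)=\{\varphi\in V_e:\varphi(e)=0\}.
\]
If $0\ne p\le e$, then $\xi(p)>0$. So one of $P_2(p)f$, $P_2(p)f'$ is a
non-zero pure element of $C_p$, and $F_p$ contains an atom $h$. For any
atom $h\in F_e$, STP gives $\xi(v(h))=\overline{h(e)}=1$.

Now let $\sigma,\tau\in F_e$ be orthogonal, and choose atoms
$h\in F_{v(\sigma)}$ and $h'\in F_{v(\tau)}$. The tripotent
$e-v(h)-v(h')\le e$ vanishes at $\xi$, so it is zero. Then
$\sigma(v(h))=\sigma(e)=1$, so $\sigma=h$, and likewise $\tau=h'$. Thus
\begin{equation}\label{frames}
\text{any two orthogonal elements of $F_e$ form a frame.}
\end{equation}

By JD, each element of $V(\xi)$ is therefore $t(h-h')$, with $t\ge0$ and
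$h,h'$ as above. Its square length is $2t^2$, and it is perpendicular to
$\xi$. The form is real on $V(\xi)$ by Lemma~\ref{jordan}(a). By
Lemma~\ref{jordan}(b),
\[
K=\CC\xi\oplus V(\xi)\oplus iV(\xi),
\]
so $K\subset M$ and the form is positive definite on $K$. Since
$\ip\varphi{h+h'}=\varphi(e)=\ip\varphi\xi$ for all $\varphi\in K$, we
have $h+h'=\xi$.

Consequently, if $y\in V(\xi)$ has length $\sqrt2$, then
$(h,h')=(\frac12(\xi+y),\frac12(\xi-y))$ is a frame. So $y=h+(-h')$ is a
unit, and $\xi\in V(y)$. The isometry $T_y:=S_h$ acts on $K$ as $+1$ on
$\spn\{\xi,y\}$ and as $-1$ on the perpendicular complement.

{\em Step 2. If $y,y'\in V(\xi)$ are perpendicular and of length
$\sqrt2$, then $iy'\in V(y)$.} The isometry $-T_{y'}$ fixes $y$, so it
preserves $V(y)$. Hence so does
\[
\varphi\mapsto\tfrac12(\varphi+T_{y'}\varphi)-\tfrac12\ip\varphi\xi\,\xi,
\]
which is the perpendicular projection of $K$ onto $\CC y'$. This
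projection does not vanish on $V(y)$, because $y'\in V(y)+iV(y)$. So
$\lambda y'\in V(y)$ for some $\lambda$ of modulus one.

By Step 1 the elements $y\pm\lambda y'$ are pure and orthogonal. Their
multiples are therefore the only pure elements of $\spn\{y,y'\}$. The
isometry $T_{(y+y')/\sqrt2}$ interchanges $y$ and $y'$, so
$y'+\lambda y$ is pure. This forces $\bar\lambda=\pm\lambda$. But
$y\pm y'\in V(\xi)$ are not pure, so $\lambda=\pm i$.

{\em Step 3.} Fix a unit $\xi$, let $W=\RR\xi\oplus iV(\xi)$, and let $J$
be the conjugation of $K=W\oplus iW$ that fixes $W$. Let $a,b\in W$ be
perpendicular and of length $\sqrt2$. We claim that
$g=\frac12(a+ib)$ and $Jg$ form a frame. Rotating $(a,b)$ in its plane
only multiplies $g$ by a scalar of modulus one, so we may suppose that
$y:=ib\in V(\xi)$. Then $a=s\xi+iy'$, where $s$ is real and
$y'\in V(\xi)$ is perpendicular to $y$. By Step 2, $a\in V(y)$. The claim
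now follows from Step 1 applied to the unit $y$.

Given $\varphi\in K$, multiply it by a scalar of modulus one so that
$B(\varphi,\varphi)$ is real. Its real and imaginary parts with respect to
$W$ are then perpendicular. As $\dim W\ge2$, it follows that
\[
\varphi=\alpha g+\beta Jg,\qquad B(\varphi,\varphi)=2\alpha\beta,
\]
for some frame $(g,Jg)$ and scalars $\alpha,\beta$. This proves (a) and
(b). It also shows that each element of $K$ lies in $C_{v(\xi')}$ for some
unit $\xi'$. If $\sigma+\tau$ lies in this cone and $\sigma\perp\tau$,
then so do $\sigma$ and $\tau$, and (c) follows from (\ref{frames}).
\end{proof}

\subsection{Pairs of extreme points}

The next lemma is the key to the paper. It exploits the fact that a line
which meets a quadric in three points lies in the quadric.

\begin{lemma}\label{pair}
Let $w$ be a tripotent and let $g,k$ be atoms with $P_0(w)g=\beta k$,
$\beta>0$. Then $g\in Z_2(w+v(k))$ and $P_0(k)g=P_2(w)g$.
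\end{lemma}

\begin{proof}
Put $e=w+v(k)$ and $y=P_1(e)g$. By (F2) and (\ref{joint}), $P_0(e)g=0$
and
\[
y=P_0(k)P_1(w)g=a-b,\qquad\text{where } a=P_0(k)g,\quad b=P_2(w)g.
\]
We must show that $y=0$. The elements $a$ and $b$ are pure and lie in
$Z_0(k)$. Also $g$, $g-y=P_2(e)g$ and $g-2y=S_eg$ are pure.

Let $h$ be any atom orthogonal to $k$. Let $B$ and $J$ belong to
$K(h,k)$, and put $P=P_2(v(h)+v(k))$. By ERP and
Proposition~\ref{spin}(a), the quadratic polynomial
$t\mapsto B(Pg-tPy,Pg-tPy)$ vanishes at $t=0,1,2$. Hence $B(Pg,Py)=0$.
Now $Py=\ip yh h$ because $y\in Z_0(k)$. Moreover $Jh$ is a multiple of
$k$ of norm one, so $|B(Pg,h)|=|\ip gk|=\beta$. Therefore $\ip yh=0$.

In particular $y$ is perpendicular to $a$ and to $b$, so
$\|a\|^2-\|b\|^2=\re\ip{a-b}{a+b}=0$. Since $b=P_2(w)a$, neutrality gives
$a=b$.
\end{proof}

\begin{proposition}\label{identities}
For all atoms $f$ and $g$,
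\[
P_0(g)D(f)g=0\qquad\text{and}\qquad\ip{D(f)g}g=\ip{D(g)f}f.
\]
In particular, $\ip{D(f)g}{g'}=0$ for every atom $g'\perp g$.
\end{proposition}

\begin{proof}
We have $2D(f)g=g+\ip gf f-P_0(f)g$. If $P_0(f)g=P_0(g)f=0$, both
identities are clear from this. Otherwise Lemma~\ref{pair} puts $f$ and
$g$ in a common space $K$, where $P_0(f)g=B(f,g)Jf$. Then
\begin{align*}
2\ip{D(f)g}{Jg}&=\ip gf B(f,g)-B(f,g)\ip{Jf}{Jg}=0,\\
2\ip{D(f)g}{g}&=1+|\ip fg|^2-|B(f,g)|^2.
\end{align*}
The first line says that $P_0(g)D(f)g=0$, and the second is symmetric in
$f$ and $g$.
\end{proof}

\subsection{Tripotents of finite rank}

A tripotent has {\em finite rank} if it equals $\sum_1^nv(f_j)$ for some
$n\ge0$ and mutually orthogonal atoms $f_j$.

\begin{lemma}\label{truncate}
For every tripotent $w$ and finite set $A\subset M$ there is a tripotent
$w'\le w$ of finite rank with $P_2(w-w')A=\{0\}$. In particular $w'$
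agrees with $w$ on $A$.
\end{lemma}

\begin{proof}
It suffices to show that each atom $g\in Z_2(w)$ lies in $Z_2(w')$ for
some $w'\le w$ of finite rank. Indeed, for an arbitrary atom $f$ we can
apply this to the pure element $P_2(w)f$, and obtain
$P_2(w-w')f=P_2(w-w')P_2(w)f=0$. We then repeat the step with $w-w'$ in
place of $w$, for each of finitely many atoms whose span contains $A$.

We may suppose that $g(w)$ is real. Write $g=a+ib$ with $a,b\in V_w$, so
that $b(w)=0$. If $b=0$, then $g$ or $-g$ is in $F_w$ by JD, and we are
done. Otherwise $b=\sigma-\tau$ with $\sigma,\tau\in C_w$ non-zero and
orthogonal. Let $p=v(\sigma)$. By Lemma~\ref{jordan}, the imaginary parts
of $P_2(p)g$, $P_1(p)g$ and $P_0(p)g$ are $\sigma$, $0$ and $-\tau$. Thus
\[
g=\alpha h+z+\beta k,
\]
where $\alpha,\beta>0$, $h$ and $k$ are orthogonal atoms, and
$z=P_1(p)g\in V_w$.

Lemma~\ref{pair} gives $P_0(k)g=\alpha h$. A second application, with
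$v(k)$ as the tripotent, gives $g\in K(h,k)$. Hence $z\in K(h,k)$. Now
$z\ne0$ since $g$ is pure, and $z(w)=0$ since $w$ vanishes on $Z_1(p)$.
So $z=\sigma'-\tau'$ with $\sigma',\tau'\in C_w$ non-zero and orthogonal.
By Proposition~\ref{spin}(c), $\sigma'$ and $\tau'$ are pure, and
$w'=v(\sigma')+v(\tau')\le w$ satisfies $Z_2(w')=K(h,k)\ni g$.
\end{proof}

\begin{proposition}\label{finite}
Every $\varphi\in M$ is an {\em orthogonal sum} $\sum\lambda_jf_j$, that
is, a finite sum with $\lambda_j\ge0$ and mutually orthogonal atoms $f_j$.
Hence the form is positive definite on $M$.
\end{proposition}

\begin{proof}
Let $\varphi\ne0$ and $w=v(\varphi)$. By Lemma~\ref{truncate},
$\varphi\in C_{w'}$ for some $w'\le w$ of finite rank, and so
$w=w'=\sum_1^nv(h_j)$. The element $\xi=\sum h_j$ satisfies
$\ip\psi\xi=\psi(w)$ for all $\psi\in M$. In particular
$\ip\varphi\xi\ne0$, so the form is non-degenerate. It follows that $\xi$
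and the {\em rank} $n=\ip\xi\xi$ are determined by $w$.

We use induction on $n$. The element $\varphi-\|\varphi\|\xi/n$ of $V_w$
vanishes at $w$. If it is zero we are done. Otherwise it equals
$\sigma-\tau$ with $\sigma,\tau\in C_w$ non-zero and orthogonal, and
$p=v(\sigma)$ differs from $0$ and $w$. The symmetry $S_p$ fixes
$\sigma-\tau$. It also fixes $\xi$, because $S_p^*w=w$. Hence
$\varphi=P_2(p)\varphi+P_0(p)\varphi$. These two orthogonal elements of
$M$ are non-zero by Lemma~\ref{jordan}(a). Their supports add up to $w$,
so both have smaller rank, and the induction hypothesis applies to them.
\end{proof}

\section{Characterization of \jbst s}\label{sec:char}

\subsection{Polynomial cubes on Banach spaces}

\begin{proposition}\label{criterion}
Let $X$ be a complex Banach space with a triple product, and write
$x^3=\{x,x,x\}$. Suppose that
\begin{description}
\item[(a)] $\|x+c(x^3-x)\|\le\max_{0\le t\le\|x\|}|t+c(t^3-t)|$ for all
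$x\in X$ and $c\in\CC$;
\item[(b)] $(Tx)^3=T(x^3)$ for every surjective linear isometry $T$ of $X$.
\end{description}
Then $X$ is a \jbst.
\end{proposition}

\begin{proof}
Let $x\in X$ and $f\in X^*$ satisfy $\|f\|=\|x\|=f(x)=1$. For
$|c|\le\frac12$ the right side of (a) is $1$, so
$|1+cf(x^3-x)|\le1$. Hence $f(x^3)=1$. Together with the case $c=1$ of
(a), this gives $\|a^3\|=\|a\|^3$ for all $a\in X$.

Next take $c=\frac12(-1\pm i)$. With $\delta=t^2-1$ we have
\[
|t+c(t^3-t)|^2=1-\tfrac12\delta^2(1-\delta)\le1\qquad(0\le t\le\sqrt2).
\]
So the polynomial $y\mapsto\re f(y+c(y^3-y))$ has a local maximum at $x$.
Its first and second derivatives in a direction $a$ give
\[
\re\big[f(a)+cf(2\{x,x,a\}+\{x,a,x\}-a)\big]=0,\qquad
\re\, cf(2\{a,a,x\}+\{a,x,a\})\le0.
\]
For the two values of $c$ together, the equation says that
$f(2\{x,x,a\}+\{x,a,x\}-a)=f(a)+\overline{f(a)}$. We compare the conjugate
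linear parts of this. We also add the four inequalities obtained from the
two values of $c$ and the directions $a$ and $ia$. The results are
\begin{equation}\label{tangent}
f(\{x,a,x\})=\overline{f(a)},\qquad\re f(\{a,a,x\})\ge0.
\end{equation}

To see that $f(\{a,a,x\})$ is real, consider the vector field
$h_a(y)=a-\{y,a,y\}$ and a local integral curve $y(t)$ starting on the
unit sphere. The function $n(t)=\|y(t)\|$ is locally Lipschitz. Wherever
it is differentiable, (\ref{tangent}) gives
\[
n'(t)=\re f_t(y'(t))=(1-n(t)^2)\re f_t(a),
\]
where $f_t$ is any norm one functional with $f_t(y(t))=n(t)$. By
Gronwall's inequality $n\equiv1$. Thus the local flows of $h_a$ and
$h_{ia}$ preserve the unit sphere. Their commutators at time $t$, taken
in the two orders, send $x$ to $x\pm t^2z+O(t^3)$, where
\[
z=h_{ia}'(x)h_a(x)-h_a'(x)h_{ia}(x)
=2i\{x,a,h_a(x)\}+2\{x,a,h_{ia}(x)\}=4i\{a,a,x\}.
\]
Therefore $\re f(z)=0$. With (\ref{tangent}), this shows that
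$f(L(a,a)x)\ge0$.

So $L(a,a)$ has non-negative spectrum and the $e^{itL(a,a)}$ are
isometries. By (b) they preserve cubes. They therefore preserve the
triple product, in view of the polarization formula
\begin{equation}\label{polar}
\{x,y,z\}=\frac1{32}\sum_{\alpha^4=\beta^4=1}\alpha\bar\beta\,
(x+\alpha y+\beta z)^3.
\end{equation}
Differentiation at $t=0$ gives (\ref{jordanid}) for $a=b$. The general
case follows, since both sides are sesquilinear in $(a,b)$.
\end{proof}

\subsection{A formula for the cube}\label{sub:cube}

Let $Z$ again be as in section~\ref{sec:span}, and let $H$ be the Hilbert
space completion of $M$, with norm $|\cdot|$. If $w$ has finite rank,
then $D(w)$ is self-adjoint on $M$ by (\ref{add}), and $M$ is the sum of
its eigenspaces for $0,\frac12,1$. So $D(w)$ extends to $H$ with
$0\le D(w)\le I$. To an orthogonal sum $\varphi=\sum\lambda_jf_j$ we
attach the operator
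\[
\Delta_\varphi=\sum\lambda_j^2D(f_j),\qquad
0\le\Delta_\varphi\le(\max\lambda_j^2)I.
\]
For an atom $g$ put $(\varphi,\psi)_g=\ip{D(g)\varphi}\psi$, a positive
semidefinite form on $H$. If $\psi=\sum\mu_kg_k$ is another orthogonal
sum, Proposition~\ref{identities} gives
\begin{equation}\label{diag}
(\varphi,\varphi)_g=\sum\lambda_j^2(f_j,f_j)_g=\ip{\Delta_\varphi g}g,
\qquad
\ip{\Delta_\varphi\psi}\psi=\sum\mu_k^2\ip{\Delta_\varphi g_k}{g_k}.
\end{equation}

For $\psi\in M$, write $D(g)\psi$ as an orthogonal sum $\sum\nu_jh_j$, and
let $\xi=\sum h_j$. Then $(\xi,\xi)_g\le1$ by (\ref{diag}), so
\[
\|D(g)\psi\|=\sum\nu_j=(\psi,\xi)_g\le(\psi,\psi)_g^{1/2}\le|\psi|.
\]
As $I-P_0(g)=2D(g)-P_2(g)$, it follows that
$\|(I-P_0(g))\psi\|\le3|\psi|$. The Riesz theorem now yields a bounded
conjugate linear map $\rho_g:U\to H$ such that
\begin{equation}\label{riesz}
\chi(x)=\ip\chi{\rho_gx}\qquad(x\in U,\ \chi\in M,\ P_0(g)\chi=0).
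\end{equation}
Thus $q_g(x,y):=(\rho_gy,\rho_gx)_g$ is a bounded hermitian form on $U$.

A {\em step element} of $U$ is a finite sum $\sum t_iw_i$ with $t_i\ge0$
and mutually orthogonal tripotents $w_i$. We say that $y\in U$ is a
{\em cube} of $x\in U$ if there is a sequence of step elements
$\sum t_iw_i$, with coefficients in $[0,\|x\|]$, converging in norm to
$x$, along which $\sum t_i^3w_i$ converges in norm to $y$.

\begin{proposition}\label{cube}
If $y$ is a cube of $x$, there is a bounded operator $\Delta_x$ on $H$
such that, for every orthogonal sum $\psi=\sum\mu_kg_k$ and every atom $g$,
\begin{equation}\label{formula}
\ip{\Delta_x\psi}\psi=\sum\mu_k^2\,q_{g_k}(x,x),\qquad
g(y)=\ip{\Delta_xg}{\rho_gx}.
\end{equation}
\end{proposition}

\begin{proof}
First let $x=\sum t_iw_i$ be a step element, $y=\sum t_i^3w_i$ and
$c=\max t_i$. For each finite set $A\subset M$ choose $w_i'\le w_i$ as in
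Lemma~\ref{truncate}. Write $\sum t_iw_i'=\sum\lambda_jv(f_j)$, where the
$f_j$ are orthogonal atoms and each $\lambda_j$ is the corresponding
$t_i$. Put $\varphi_A=\sum\lambda_jf_j$ and $\Delta_A=\Delta_{\varphi_A}$.
Then
\begin{equation}\label{agree}
\chi(x)=\ip\chi{\varphi_A},\qquad
\chi(y)=\sum\lambda_j^3\ip\chi{f_j}\qquad(\chi\in A).
\end{equation}
Since $x-\lambda_jv(f_j)\in U_0(v(f_j))$, we also have
$\chi(x)=\lambda_j\ip\chi{f_j}$ for every $\chi\in M$ with
$P_0(f_j)\chi=0$. This applies to $\chi=D(f_j)g$ and, by
Proposition~\ref{identities}, to $\chi=D(g)f_j$. Summing over $j$ and
using (\ref{diag}), we get
\[
(D(g)\varphi_A)(x)=\ip{\Delta_Ag}g,\qquad
(\Delta_Ag)(x)=\sum\lambda_j^3\ip g{f_j}.
\]
Both $D(g)\varphi_A$ and $\Delta_Ag$ are killed by $P_0(g)$, the latter by
Proposition~\ref{identities}. So with $\rho=\rho_gx$, (\ref{riesz}) and
(\ref{agree}) turn these equations into
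\begin{equation}\label{two}
(\varphi_A,\rho)_g=\ip{\Delta_Ag}g,\qquad
\ip{\Delta_Ag}\rho=g(y)\quad\text{if }g\in A.
\end{equation}

Now let $A$ increase. For $\psi\in M$ we eventually have
$(\psi,\varphi_A)_g=(D(g)\psi)(x)=(\psi,\rho)_g$. Since
$(\varphi_A,\varphi_A)_g\le c^2$, it follows that
$(\psi,\varphi_A)_g\to(\psi,\rho)_g$ for every $\psi\in H$. Taking
$\psi=\rho$ shows that $\ip{\Delta_Ag}g\to q_g(x,x)$, for every atom $g$.
By (\ref{diag}) and Proposition~\ref{finite}, $\ip{\Delta_A\psi}\psi$ then
converges for every $\psi\in M$. As $0\le\Delta_A\le c^2I$, the net
$\Delta_A$ converges weakly to an operator $\Delta_x$ with
$0\le\Delta_x\le c^2I$. Both parts of (\ref{formula}) follow, the second
from (\ref{two}).

In general, let $x_n\to x$ be step elements as in the definition of a
cube. The operators $\Delta_{x_n}$ are uniformly bounded, and they
converge weakly by the first formula in (\ref{formula}). Since
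$\rho_gx_n\to\rho_gx$ in norm, both formulas pass to the limit.
\end{proof}

\subsection{The spectral axiom and the main theorem}

The following is \cite[Definition 3.13]{NR}, stated in terms of the
tripotents of the faces that occur there. Some $v_B$ may be zero.

\begin{definition}
A neutral SFS space $Z=X^*$ is {\em strongly spectral} if each $x\in X$
admits tripotents $v_B$, indexed by the Borel sets $B\subset(0,\|x\|]$,
such that
\begin{description}
\item[(i)] $v_B\perp v_{B'}$ and $v_{B\cup B'}=v_B+v_{B'}$ for disjoint
$B,B'$;
\item[(ii)] $\varphi(x)\in B$ if $B$ is an interval and
$\varphi\in F_{v_B}$;
\item[(iii)] $S_{v_B}^*x=x$ for all $B$;
\item[(iv)] $x$ vanishes on $Z_0(v_{(0,\|x\|]})$;
\item[(v)] $\int h\,dv\in X$ for all $h\in C[0,\|x\|]$ with $h(0)=0$.
\end{description}
Here $\int h\,dv$ is the norm limit of the sums
$\sum h(s_i)v_{(s_{i-1},s_i]}$ as the mesh of the partition tends to zero.
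The limit exists by (i), (\ref{ell1}) and uniform continuity.
\end{definition}

\begin{lemma}\label{riemann}
If $Z=X^*$ is strongly spectral and satisfies JD, then every $x\in X$ has
a cube in $X$.
\end{lemma}

\begin{proof}
By (v) with $h(t)=t^3$, it is enough to show that $x=\int t\,dv$. Take a
partition of mesh at most $\delta$ and put $w_i=v_{(s_{i-1},s_i]}$. By
(iii), $x$ is unchanged by composition with
\[
\prod\big(P_2(w_i)+P_0(w_i)\big)=\sum P_2(w_i)+P_0\Big(\sum w_i\Big).
\]
So $x=\sum P_2(w_i)^*x$ by (iv). By (ii), $|x-s_iw_i|\le\delta$ on
$F_{w_i}$. Hence $x-s_iw_i$ has norm at most $\delta$ on $V_{w_i}$ by JD,
and at most $2\delta$ on $Z_2(w_i)$ by Lemma~\ref{jordan}(b). Now
(\ref{ell1}) gives $\|x-\sum s_iw_i\|\le2\delta$.
\end{proof}

\begin{theorem}\label{main}
For a complex Banach space $X$ the following are equivalent.
\begin{description}
\item[(a)] $X$ is isometric to a \jbst.
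\item[(b)] $X^*$ is an $L$-embedded, locally base normed, strongly
spectral, neutral SFS space with FE, STP, ERP and JP.
\item[(c)] $X^*$ is a locally base normed, strongly spectral, neutral SFS
space with PE, STP, ERP and JP.
\end{description}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). By the Krein--Milman theorem the atoms of $Z=X^*$
separate the points of $X$. The first formula in (\ref{formula})
determines $\Delta_x$, and the second then shows that $x$ has at most one
cube in $X$. It has one by Lemma~\ref{riemann}, and we call it $x^3$.

For $x,y\in X$ put $\Delta(x,y)=\frac14\sum_{\alpha^4=1}\alpha\,
\Delta_{x+\alpha y}$. By (\ref{formula}),
\[
\ip{\Delta(x,y)\psi}\psi=\sum\mu_k^2\,q_{g_k}(x,y)
\]
for every orthogonal sum $\psi=\sum\mu_kg_k$. These sums are dense in $H$,
so $\Delta(x,y)$ is sesquilinear in $(x,y)$ and $\Delta(x,x)=\Delta_x$.
For each atom $g$, the expression
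\[
\Phi_g(x,y,z)=\tfrac12\ip{\Delta(x,y)g}{\rho_gz}
+\tfrac12\ip{\Delta(z,y)g}{\rho_gx}
\]
is therefore bilinear and symmetric in $x,z$ and conjugate linear in $y$,
and $\Phi_g(x,x,x)=g(x^3)$. Define $\{x,y,z\}\in X$ by (\ref{polar}).
Then $g(\{x,y,z\})=\Phi_g(x,y,z)$ for all atoms $g$. So this product has
the required linearity and symmetry, and $\{x,x,x\}=x^3$.

The second inequality in (\ref{ell1}) gives hypothesis (a) of
Proposition~\ref{criterion}. In particular $\|x^3\|\le\|x\|^3$, so the
product is continuous. If $T$ is a surjective linear isometry of $X$, then
$T^{**}$ preserves tripotents and their orthogonality. So $T(x^3)$ is a
cube of $Tx$, which gives hypothesis (b). Hence $X$ is a \jbst.

(a)$\Rightarrow$(b). The bidual $U$ of a \jbst\ $X$ is a $JBW^*$-triple
containing $X$ as a subtriple \cite{Dineen}. Its predual $Z$ is a neutral
SFS space whose geometric tripotents and Peirce projections are the
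algebraic ones \cite{Pac}. It satisfies STP and ERP \cite{FR85} and FE
\cite{ER}, and it is $L$-embedded \cite{BT}. The face $F_w$ is the normal
state space of the $JBW^*$-algebra $U_2(w)$, so JD is the Jordan
decomposition of hermitian normal functionals. JP holds because
$S_w^*=\exp(2\pi iL(w,w))$ and, for $u\perp w$, the operator $L(u+w,u+w)$
is the sum of the commuting operators $L(u,u)$ and $L(w,w)$.

Finally, the closed subtriple generated by $x\in X$ is isometrically
isomorphic to $C_0(\Omega)$, where $\Omega\subset(0,\|x\|]$, the set
$\Omega\cup\{0\}$ is compact, and $x$ corresponds to the function $t$
\cite{Kaup}. Let $v_B\in C_0(\Omega)^{**}\subset U$ be the indicator
function of $B\cap\Omega$. Then (i) and (v) are clear. Conditions (iii) and
(iv) hold because $x\in U_2(v_B)+U_0(v_B)$ and
$x\in U_2(v_{(0,\|x\|]})$. An element of $F_{v_B}$ restricts to a
probability measure carried by $B$, whose mean lies in $B$ when $B$ is an
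interval. This is (ii).
\end{proof}

\subsection{The atomic part}

In this subsection $Z$ is as in section~\ref{sec:span}. It need not be a
dual space.

\begin{lemma}\label{peirce1}
$Z_1(f)\subset M$ for every atom $f$.
\end{lemma}

\begin{proof}
Let $T=-S_f$, and call a non-zero tripotent $p$ {\em odd} if $T^*p=p$,
that is, if $p\in U_1(v(f))$. The support $w$ of a non-zero $z\in Z_1(f)$
is odd. If $p$ is odd, then $f$ is an eigenvector of $D(p)$ by (F3). The
eigenvalue is at least $\frac12$, since $p$ is not orthogonal to $v(f)$.
By (\ref{add}), no three odd tripotents are mutually orthogonal. So $w$ is
a sum of at most two orthogonal tripotents, each minimal among the odd
ones.

Let $p$ be one of these. The projection $P_1(f)=\frac12(I+T)$ maps $F_p$
into itself, and we claim that the image is a single point $\eta$.
Otherwise the difference of two points of the image is $\sigma-\tau$, with
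$\sigma,\tau\in C_p$ non-zero and orthogonal. Then $P_1(f)\sigma$ and
$P_1(f)\tau$ lie in $C_p$ and have the same norms and the same difference
as $\sigma$ and $\tau$. So they are orthogonal, and their supports
contradict the minimality of $p$.

If $0\ne q\le p$ and $\sigma\in F_q$, then
$\eta(q)=\frac12(\sigma+T\sigma)(q)\ge\frac12$. Hence $p$ is a sum of at
most two orthogonal tripotents that are minimal among all non-zero ones.
By JD the face of such a tripotent is a single atom. Thus
$w=\sum v(f_j)$ has finite rank. By (\ref{add}), $Z_2(w)$ is spanned by
the $f_j$ and the spaces $K(f_i,f_j)$, so $z\in M$.
\end{proof}

\begin{theorem}\label{atomic}
Let $Z_a$ be the norm closure of $M$, and let $N$ be the intersection of
the spaces $Z_0(f)$ over all atoms $f$. Then $Z=Z_a\oplus^{\ell^1}N$, and
the unit sphere of $N$ contains no extreme point of its ball. Both
summands are neutral SFS spaces with PE, STP, ERP, JP and JD, and with FE
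if $Z$ has it.
\end{theorem}

\begin{proof}
For $\nu\in N$ the closed subspace $\{\nu\}^\perp$ contains every atom.
So $Z_a\perp N$, and the sum is a closed $\ell^1$-sum. Let $x\in U$
annihilate it, with $\|x\|\le1$. By Lemma~\ref{peirce1},
$x\in U_0(v(f))$ for every atom $f$. We show that $\varphi(x)=0$ for each
$\varphi\in Z$.

Let $\{f_j\}$ be a maximal orthogonal family of atoms in
$F_{v(\varphi)}$. It is countable by Lemma~\ref{jordan}(a) and
(\ref{ell1}). Put $\theta=\sum2^{-j}f_j$, $s=v(\theta)$ and
$r=v(\varphi)-s$. By maximality $F_r$ contains no atom, so
$P_2(r)M=\{0\}$ by Lemma~\ref{truncate}. If $\psi\in C_r$ and $f$ is an
atom, Lemma~\ref{peirce1} then gives $\psi=P_2(r)P_0(f)\psi$. Hence
$\psi\in Z_0(f)$ by the neutrality of $P_0(f)$. Thus
$P_0(s)\varphi\in C_r\subset N$, and we are done if $s=0$.

Otherwise let $s'$ be the weak$^*$ sum of the $v(f_j)$. By (F2),
$x\in U_0(u)$ for each partial sum $u$, so $\|u+x\|\le1$. Hence $s'$ and
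$s'+x$ have norm one, and both take the value $\|\theta\|$ at $\theta$.
They therefore equal $1$ on $F_s$ and are fixed by $S_s^*$. So $x$
vanishes on $Z_2(s)+Z_1(s)$, and $\varphi(x)=(P_0(s)\varphi)(x)=0$. This
proves the decomposition.

The proper faces of the ball of a summand are the faces of $Z_1$ contained
in it, and they are norm exposed in the summand exactly when they are in
$Z$. In particular $N$, which contains no atom of $Z$, has no atom of its
own. Both summands are invariant under every $S_w$, so the symmetries,
Peirce projections and axioms restrict to them.
\end{proof}

\end{document}
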